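\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cn}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\xR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Uniform existence for low Mach number flows]{A short proof of uniform existence for low Mach number flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alazard's theorem that classical solutions of the full Navier--Stokes equations, with a general equation of state and a large heat source, live for a time which does not depend on the Mach, Reynolds and P\'eclet numbers. The proof consists of four energy identities, used one after the other. It needs no decomposition in frequency and no high order time derivatives.
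\end{abstract}

\maketitle

\section{Introduction}

In dimensionless variables, the density $\rho$, velocity $v$, pressure $P$, temperature $\mathcal T$ and internal energy $e$ of a viscous, heat conducting gas obey
\begin{equation}\label{NSF}
\left\{
\begin{aligned}
&\partial_t\rho+\cn(\rho v)=0,\\
&\partial_t(\rho v)+\cn(\rho v\otimes v)+\eps^{-2}\nabla P
=\mu\cn\bigl(\zeta(\nabla v+\nabla v^{t})\bigr)+\mu\nabla(\eta\cn v),\\
&\partial_t(\rho e)+\cn(\rho ve)+P\cn v=\kappa\cn(k\nabla\mathcal T)+Q.
\end{aligned}
\right.
\end{equation}
Here $\eps\in(0,1]$ is the Mach number, $\mu,\kappa\in[0,1]$ are the inverses of the Reynolds and P\'eclet numbers, and $Q$ is a prescribed heat source.

The first question raised by the limit $\eps\to0$ is whether the life span of classical solutions stays bounded from below. It was answered by Klainerman and Majda~\cite{KM} for isentropic flows, and by M\'etivier and Schochet~\cite{MS} for the non-isentropic Euler equations with general data. For~\eqref{NSF} with large temperature variations, Alazard obtained bounds uniform in all three parameters, first for perfect gases~\cite{A1} and then for general gases and large sources~\cite{A2}. Later works treat perfect gases with a magnetic field~\cite{JJLX} or with boundaries~\cite{Sun,GJJO}, under restrictions on $(\mu,\kappa)$.

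The purpose of this paper is to give a simpler proof of the main theorem of~\cite{A2}.

\subsection{The equations}
As in~\cite{A2}, write $P=\underline Pe^{\eps p}$ and $\mathcal T=\underline{\mathcal T}e^{\theta}$, and set
\[
\phi=(\theta,\eps p),\qquad D=\partial_t+v\cdot\nabla,\qquad
h=\kappa\cn(k(\theta)\nabla\theta)+Q.
\]
The system to be studied, for $x\in\xR^d$, is
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&g_1(\phi)Dp+\eps^{-1}\cn v=\eps^{-1}\chi_1(\phi)h,\\
&g_2(\phi)Dv+\eps^{-1}\nabla p=\mu Bv,\\
&g_3(\phi)D\theta+\cn v=\chi_3(\phi)h,
\end{aligned}
\right.
\end{equation}
where
\[
Bv=\chi_2(\phi)\bigl[\cn\bigl(\zeta(\theta)(\nabla v+\nabla v^t)\bigr)+\nabla(\eta(\theta)\cn v)\bigr].
\]
We normalize $\zeta$ as in~\eqref{NSF}, so that (H1) below is the condition for $B$ to be elliptic.

\subsection{Assumptions}
The hypotheses are those of~\cite{A2}. The variables $(\vartheta,\wp)\in\xR^2$ stand for $(\theta,\eps p)$, and all coefficients are $C^\infty$.
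\begin{enumerate}[(H1)]
\item One has $k>0$, $\zeta>0$ and $\eta+2\zeta>0$.
\item The $g_i$ and $\chi_i$ are positive, and $\chi_1<\chi_3$. There are functions $F,G$, vanishing at the origin, for which $(F,\wp)$ and $(\vartheta,G)$ define $C^\infty$ diffeomorphisms of $\xR^2$ and
\[
g_1\partial_\vartheta F=-g_3\partial_\wp F>0,\qquad
g_1\chi_3\partial_\vartheta G=-g_3\chi_1\partial_\wp G<0.
\]
\end{enumerate}

\subsection{Main result}
We write $\norm{\cdot}_\sigma$ for the norm of $H^\sigma=H^\sigma(\xR^d)$.

\begin{theorem}[{Alazard \cite[Theorem 1.2]{A2}}]\label{main}
Assume that $d=1$ or $d\ge3$, and that $s>1+d/2$ is an integer. Given $Q\in C_0^\infty(\xR\times\xR^d)$ and $M_0>0$, there are $T>0$ and $M>0$ with the following property. If $(\eps,\mu,\kappa)\in(0,1]\times[0,1]\times[0,1]$ and if $(p_0,v_0,\theta_0)\in H^{s+1}$ satisfies
\begin{equation}\label{data}
\norm{(\nabla p_0,\nabla v_0)}_{s-1}+\norm{(\theta_0,\eps p_0,\eps v_0)}_{s+1}\le M_0,
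\end{equation}
then \eqref{sys} has a unique solution $(p,v,\theta)\in C^0([0,T];H^{s+1})$ with these data, and on $[0,T]$
\[
\norm{(\nabla p,\nabla v)}_{s-1}+\norm{(\theta,\eps p,\eps v)}_{s}\le M.
\]
\end{theorem}

The proof in~\cite{A2} adapts Sections 3--7 of~\cite{A1}, which take about fifty pages. It starts from a uniform estimate for the full linearized system and splits the solution at the frequency $1/(\eps\sqrt{\mu+\kappa})$. Below this frequency it estimates $(\eps D)^s(p,v,\theta)$ and recovers the space derivatives by induction. None of these steps is needed here. We use instead the fact that, for short times, the estimates are triangular.
\begin{enumerate}[(a)]
\item The slow variable $(\theta,\eps p,\eps v)$ solves a symmetric system, which can be differentiated in the usual way. This bounds $h$ in $L^2(0,T;H^s)$.
\item Once $h$ is known, $q=-\eps Dp$ and $u=g_2^{-1}\nabla p$ solve a damped wave system. Its singular part is exactly skew-symmetric, whatever the equation of state. Viscosity and heat conduction merge into a single term $(\mu+\kappa)a\Delta q$ with $a>0$. The powers of the acoustic operator therefore apply at all frequencies, as they do for the Euler equations.
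\item A weighted vorticity solves a convection--diffusion equation.
\item A cross term gives the damping of $\nabla p$, and this closes the estimates.
\end{enumerate}

Several ingredients are borrowed. The powers of the acoustic operator and the weighted vorticity are due to M\'etivier and Schochet~\cite{MS}. The choice of norms, the slow variable with its symmetric structure, and the smoothing effect on $(\nabla p,\cn v)$ come from~\cite{A1,A2}. So does the use of $D$ in place of $\partial_t$, which \cite{A2} attributes to Secchi. Estimates in physical space for the slow and the fast variables appear in~\cite{JJLX,Sun,GJJO}. The cross term is the classical one of Matsumura and Nishida~\cite{MN} and Kawashima~\cite{Kaw}.

What we add is the reduction (b), a proof in a few lines of the weighted div--curl estimate (Lemma~\ref{divcurl}), and an argument for the source term when $d=1$ (Lemma~\ref{corrector}). The last one is needed because \eqref{data} does not bound $DQ$ in that dimension. We rely only on standard calculus inequalities, Friedrichs' lemma on mollifiers, and local existence for fixed parameters.

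\section{Preliminaries}

Throughout, $s>1+d/2$ is an integer, so that $s\ge2$. We denote by $\scal{\cdot}{\cdot}$ the $L^2$ pairing and by $L^p_TH^\sigma$ the space $L^p(0,T;H^\sigma)$.

\subsection{Nonlinear estimates}
Since $s-1>d/2$, we have $H^{s-1}\subset L^\infty$ and
\begin{equation}\label{prod}
\norm{fg}_\sigma\lesssim\norm f_{s-1}\norm g_\sigma\qquad(|\sigma|\le s-1).
\end{equation}
Writing $\nabla(fg)=f\nabla g+g\nabla f$, we deduce by induction that
\begin{equation}\label{prod2}
\norm{fg}_\sigma\lesssim(\norm f_{L^\infty}+\norm{\nabla f}_{s-1})\norm g_\sigma\qquad(\sigma=0,\dots,s).
\end{equation}
If $d\ge3$, then $|\xi|^{-2}(1+|\xi|^2)^{1-s}$ is integrable, and the Cauchy--Schwarz inequality on the Fourier side gives
\begin{equation}\label{Linfty}
\norm f_{L^\infty}\lesssim\norm{\nabla f}_{s-1}\qquad(f\in H^s,\ d\ge3).
\end{equation}
We also use Moser's inequalities \cite[Chapter 2]{Maj}. For an integer $m\ge1$, $|\alpha|\le m$ and $b\in C^\infty$,
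\begin{equation}\label{moser}
\begin{aligned}
\norm{fg}_m&\lesssim\norm f_{L^\infty}\norm g_m+\norm f_m\norm g_{L^\infty},\\
\norm{b(f)-b(0)}_m&\le C_b(\norm f_{L^\infty})\norm f_m,\\
\norm{[\partial^\alpha,f]g}_0&\lesssim\norm{\nabla f}_{L^\infty}\norm g_{m-1}+\norm{\nabla f}_{m-1}\norm g_{L^\infty}.
\end{aligned}
\end{equation}

\subsection{A weighted div--curl estimate}
Set $(\curl w)_{ij}=\partial_jw_i-\partial_iw_j$ and $(w\wedge z)_{ij}=w_iz_j-w_jz_i$, and take the divergence of a matrix row by row. Then $\curl(\gamma w)=\gamma\curl w+w\wedge\nabla\gamma$ and
\begin{equation}\label{hodge}
\Delta w=\nabla\cn w+\cn\curl w,\qquad
\norm{\nabla w}_\sigma^2=\norm{\cn w}_\sigma^2+\tfrac12\norm{\curl w}_\sigma^2.
\end{equation}
The next lemma plays the role of Proposition 2.4 and Corollary 2.5 in~\cite{A2}.

\begin{lemma}\label{divcurl}
Let $d\ge3$, and suppose that $\norm{\gamma-1}_s\le K$ and $\gamma\ge1/K$. Then, for all $v\in H^s$,
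\[
\norm{\nabla v}_{s-1}\le C_KZ,\qquad\text{where}\quad Z=\norm{\cn v}_{s-1}+\norm{\curl(\gamma v)}_{s-1}.
\]
\end{lemma}
\begin{proof}
Let $\mathbb P$ be the orthogonal projector onto divergence free fields. Set $w=\mathbb P((1-\gamma)v)$ and $z=v-w$. Then $\cn z=\cn v$ and $\curl z=\curl(\gamma v)$, so that $\norm z_{L^\infty}+\norm{\nabla z}_{s-1}\lesssim Z$. The identity $\norm w_0^2=\scal{(1-\gamma)(z+w)}{w}$ reads
\[
\scal{\gamma w}{w}=\scal{(1-\gamma)z}{w},
\]
whence $\norm w_0\le C_KZ$. Next, $\gamma\curl v=\curl(\gamma v)-(z+w)\wedge\nabla\gamma$. By \eqref{prod}, \eqref{prod2} and \eqref{hodge},
\[
\norm w_s\le\norm w_0+\norm{\nabla z}_{s-1}+\norm{\nabla v}_{s-1}\le C_K(Z+\norm w_{s-1}).
\]
Interpolating $H^{s-1}$ between $L^2$ and $H^s$ gives $\norm w_s\le C_KZ$, and the lemma follows.
\end{proof}

\subsection{The energy identity}
Let $v$ and the symmetric matrix $A$ be bounded and Lipschitz on $[0,T]\times\xR^d$. Let $S=\sum S_j\partial_j$, with constant symmetric matrices $S_j$. If $W\in C^0([0,T];L^2)$ solves $ADW+\eps^{-1}SW=f$, then
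\begin{equation}\label{energy}
\frac{d}{dt}\scal{AW}{W}=\scal{(DA+A\cn v)W}{W}+2\scal fW,
\end{equation}
provided that, for each component, either $f_i\in L^2_TL^2$, or $f_i\in L^2_TH^{-1}$ and $W_i\in L^2_TH^1$. For smooth $W$ this is an integration by parts. In general one mollifies in $(t,x)$; the commutator of the mollifier with $AD$, applied to $W$, tends to $0$ in $L^2$ by Friedrichs' lemma~\cite{Fr}.

\section{Uniform stability}

We now prove Theorem~\ref{main}. Set
\[
\nu=\sqrt{\mu+\kappa},\qquad\psi=(\theta,\eps p,\eps v).
\]

\subsection*{Step 1: a refined statement}

\begin{definition}
A solution of \eqref{sys} on $[0,T]$ is \emph{regular} if it belongs to $C^0([0,T];H^{s+1})$ and $(\mu v,\kappa\theta)\in L^2_TH^{s+2}$. For such a solution, set
\begin{align*}
N&=\norm{(\nabla p,\nabla v)}_{s-1}+\norm\psi_s+\nu\norm\psi_{s+1},\\
R&=\norm{(\kappa\theta,\mu\eps v)}_{s+2}+\nu\norm{\cn v}_s+\sqrt\mu\norm{\nabla v}_s+\nu\norm{\nabla p}_s,
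\end{align*}
and $\Omega(T)=\sup_{[0,T]}N+\norm R_{L^2(0,T)}$.
\end{definition}

\begin{proposition}\label{apriori}
Let $d,s,Q,M_0$ be as in Theorem~\ref{main}. There is a constant $C_*$, and for each $M>0$ a time $T_M\in(0,1]$, such that the following holds for all $(\eps,\mu,\kappa)$. If a regular solution on $[0,T]$, with $T\le T_M$, satisfies \eqref{data} and $\Omega(T)\le M$, then $\Omega(T)\le C_*$.
\end{proposition}

\subsection*{Step 2: local well posedness}
We first check that Proposition~\ref{apriori} implies the theorem. We use the following classical result (\cite[Chapter II]{Kaw}; see also~\cite{VH}, and \cite{Maj} when $w_2$ is absent). Consider a system for $w=(w_1,w_2)$,
\begin{align*}
A_1(w)\partial_tw_1+\textstyle\sum_jA_1^j(w)\partial_jw_1&=f_1(w,\nabla w_2),\\
A_2(w)\partial_tw_2-\textstyle\sum_{i,j}A_2^{ij}(w)\partial_i\partial_jw_2&=f_2(w,\nabla w).
\end{align*}
Assume that the coefficients are smooth, that $f_1,f_2$ vanish at the origin, that all the matrices are symmetric, and that $A_1$, $A_2$ and $\sum A_2^{ij}\xi_i\xi_j$ ($\xi\ne0$) are positive definite. Let $m>1+d/2$ be an integer. Then data in $H^m$ give rise to a unique solution $w\in C^0([0,T];H^m)$ with $w_2\in L^2_TH^{m+1}$, where $T>0$ depends only on the system and on a bound for the data in $H^m$.

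Fix $(\eps,\mu,\kappa)$ and take $\varrho=G(\phi)$ as an unknown in place of $p$. By (H2),
\[
D\varrho+c_1\cn v=0,\qquad \eps\nabla p=c_2\nabla\varrho+c_3\nabla\theta,
\]
where $c_1=(1-\chi_1/\chi_3)\partial_\wp G/g_1$, $c_2=1/\partial_\wp G$ and $c_3=-\partial_\vartheta G/\partial_\wp G$ are positive. Multiplying the equations for $\varrho$, $v$, $\theta$ by $c_2/c_1$, $\eps^2$, $c_3$ makes the first order part symmetric. We obtain a system of the above form, in which $w_2$ contains $v$ if $\mu>0$ and $\theta$ if $\kappa>0$.\footnote{To remove the explicit dependence on $(t,x)$, take $\beta\in C_0^\infty(\xR^d)$ equal to $1$ on the support of every $Q(t,\cdot)$, and append $y=(\beta,t\beta,x\beta)$ to $w_1$. Then $\partial_ty=(0,y_1,0)$ and $Q=\jmath(y_1)Q(y_2/y_1,y_3/y_1)$, where $\jmath$ is smooth, vanishes near $0$, and $\jmath(1)=1$.}

The case $m=s$ gives the uniqueness in Theorem~\ref{main}. The case $m=s+1$ gives a regular solution on a maximal interval $[0,T^*)$. The function $\Omega$ is continuous and $\Omega(0)\le3M_0$. Take $M=C_*+3M_0$. By Proposition~\ref{apriori}, $\Omega(T)$ cannot reach the value $M$ while $T\le T_M$. On that time interval the $H^{s+1}$ norm of the solution stays bounded, for the fixed parameters: by the definition of $N$ if $\nu>0$, and by Remark~\ref{inviscid} below if $\nu=0$. Hence $T^*>T_M$, and Theorem~\ref{main} follows.

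\subsection*{Step 3: remainders and commutators}
For the rest of the paper, we fix a regular solution which satisfies \eqref{data} and $\Omega(T)\le M$.

\begin{nota}
Positive constants $C_0,c_0$ depend only on $d,s,Q,M_0$ and the coefficients of \eqref{sys}. Constants $C$ may also depend on $M$. We write $O_\sigma$ for any function with norm at most $C$ in $L^\infty_TH^\sigma$. We choose $T_M$ so small that, for each of the finitely many constants $C$ which occur below,
\begin{equation}\label{small}
C\sqrt T\le1,\qquad\int_0^TC(1+R)\,dt\le C(T+M\sqrt T)\le1.
\end{equation}
Our task is to prove that $\Omega(T)\le C_0$.
\end{nota}

Let $\mathcal K$ be the primitive of $k$ which vanishes at $0$. By \eqref{hodge},
\begin{equation}\label{hB}
h=\kappa\Delta\mathcal K(\theta)+Q,\qquad
Bv=b_1\nabla\cn v+b_2\cn\curl v+b(\phi)(\nabla\theta,\nabla v),
\end{equation}
where $b_1=\chi_2(2\zeta+\eta)>0$, $b_2=\chi_2\zeta>0$, and $b(\phi)$ is bilinear. By \eqref{sys}, $D\psi$ is a linear combination of $h$, $\cn v$, $\nabla p$ and $\mu B(\eps v)$, whose coefficients are functions of $\phi$. Since $\mu,\kappa\le\nu$, \eqref{moser} gives
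\begin{equation}\label{Dpsi}
\norm h_{s-1}+\norm{D\psi}_{s-1}\le C,\qquad
\norm h_s+\nu\norm{D\psi}_s\le C(1+R).
\end{equation}
Integrating $D\phi$ along the flow of $v$, we find $\norm{\phi(t)}_{L^\infty}\le\norm{\phi(0)}_{L^\infty}+CT\le C_0$. Thus each fixed positive function of $\phi$ lies between $c_0$ and $C_0$.

Let $0\le j\le s$. We say that an operator has \emph{order $j$} if it maps $H^\sigma$ to $H^{\sigma-j}$, with norm at most $C$, whenever $j-1\le\sigma\le s-1$. Orders add under composition. For a smooth function $b$, the multiplications by $b(\phi)$, $\partial_i(b(\phi))$, $D(b(\phi))$ and $\partial_iv_l$ have order $0$, by \eqref{prod} and \eqref{Dpsi}. Moreover $[D,\partial_i]=-\partial_iv\cdot\nabla$. Exchanging factors one at a time, we obtain the following rules.

\begin{lemma}\label{rules}
Let $\mathcal P$ be a composition of $j$ space derivatives and of multiplications by smooth functions of $\phi$. As long as the stated orders lie in $[0,s]$:
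\begin{enumerate}[\upshape(i)]
\item reordering the factors of $\mathcal P$ changes it by an operator of order $j-1$;
\item $[D,\mathcal P]$ has order $j$;
\item $[\partial^\alpha,v_l]$ has order $|\alpha|-1$.
\end{enumerate}
\end{lemma}

\subsection*{Step 4: estimates for the slow variable}

\begin{proposition}\label{slow}
One has
\begin{gather*}
\norm\psi_{L^\infty_TH^s}+\nu\norm\psi_{L^\infty_TH^{s+1}}+\norm{(\kappa\theta,\mu\eps v)}_{L^2_TH^{s+2}}\le C_0,\\
\norm h_{L^\infty_TH^{s-1}}+\norm h_{L^2_TH^s}\le C_0.
\end{gather*}
\end{proposition}
\begin{proof}
Eliminate first $\cn v$, and then $h$, between the two scalar equations in \eqref{sys}. With $b_0=\chi_1g_3/g_1$, this gives
\[
AD\psi+\eps^{-1}\widetilde S\psi=\mathcal F:=(b_0h,0,\mu B(\eps v)),
\]
where $\widetilde S\psi=(0,\cn(\eps v),\nabla(\eps p))$, $A=\diag(A',g_2I_d)$ and
\[
A'=\frac1{\chi_3-\chi_1}
\begin{pmatrix}\chi_1g_3^2/g_1&-\chi_1g_3\\-\chi_1g_3&\chi_3g_1\end{pmatrix}.
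\]
Since $\chi_1<\chi_3$, the matrix $A$ is positive definite. The second order part of $\mathcal F$ is $\mathcal B\psi$, with
\[
\mathcal B=\diag\bigl(\kappa b_0k\Delta,\ 0,\ \mu b_1\nabla\cn+\mu b_2\cn\curl\bigr).
\]

Let $(m,\lambda)$ be either $(s,1)$ or $(s+1,\nu)$. For $|\alpha|\le m$, the function $\psi_\alpha=\lambda\partial^\alpha\psi$ is $O_0$ and solves
\begin{equation}\label{psialpha}
AD\psi_\alpha+\eps^{-1}\widetilde S\psi_\alpha=\mathcal B\psi_\alpha+\lambda f_\alpha-\lambda A(X,0,0),
\end{equation}
where $X=[\partial^\alpha,v]\cdot\nabla\theta$ and
\[
f_\alpha=\partial^\alpha(\mathcal F-\mathcal B\psi)+[\partial^\alpha,\mathcal B]\psi-[\partial^\alpha,A]D\psi-A[\partial^\alpha,\eps v]\cdot\nabla(0,p,v).
\]
The functions $\psi$, $\nabla\psi$, $\nu\nabla^2\psi$, $D\psi$, $\nabla p$ and $\nabla v$ are bounded by $C$ in $L^\infty$. Hence \eqref{moser} gives
\[
\norm{f_\alpha}_0\le C\bigl(1+\norm\psi_m+\norm{D\psi}_{m-1}+\norm{(\kappa\theta,\mu\eps v)}_{m+1}\bigr),
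\]
and $\lambda\norm{f_\alpha}_0\le C(1+R)$ by \eqref{Dpsi}.

If $|\alpha|\le s$, then $X=O_0$ by Lemma~\ref{rules}(iii). If $|\alpha|=s+1$, the same rule gives $X=O_{-1}$, while \eqref{moser} gives $\norm X_0\le C(\norm\theta_{s+1}+\norm{\nabla v}_s)$. Thus $\sqrt\mu\norm X_0\le C(1+R)$ and $\eps\nu\norm X_0\le C$. Since $\nu^2=\mu+\kappa$, the contribution of $X$ to the energy identity is controlled by
\begin{align*}
&\nu^2\bigl|\scal{X}{A_{11}\partial^\alpha\theta+\eps A_{12}\partial^\alpha p}\bigr|\\
&\qquad\le C\bigl(\mu\norm X_0\norm\theta_{s+1}+\norm X_{-1}\norm{\kappa\theta}_{s+2}+\eps\nu^2\norm X_0\norm{\nabla p}_s\bigr)\le C(1+R).
\end{align*}

Finally, integrate by parts in $\scal{\mathcal B\psi_\alpha}{\psi_\alpha}$ and use \eqref{hodge}. The terms in which a derivative falls on a coefficient are bounded by $CR$. So \eqref{energy} yields
\[
\frac d{dt}\scal{A\psi_\alpha}{\psi_\alpha}
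+c_0\lambda^2\bigl(\kappa\norm{\nabla\partial^\alpha\theta}_0^2+\mu\norm{\eps\nabla\partial^\alpha v}_0^2\bigr)\le C(1+R).
\]
Integrate in time, and use \eqref{data}, \eqref{small}, $\nu^2\kappa\ge\kappa^2$ and $\nu^2\mu\ge\mu^2$. This proves the first estimate. The second one follows from it by \eqref{hB} and \eqref{moser}.
\end{proof}

From now on, each smooth function of $\phi$ acts on $H^\sigma$, $\sigma=-1,\dots,s$, with norm at most $C_0$.

\begin{remark}\label{inviscid}
If $\nu=0$, write \eqref{psialpha} with $(m,\lambda)=(s+1,1)$. The above bounds for $f_\alpha$ and $X$ show that the right-hand side is at most $C\eps^{-1}(1+\norm\psi_{s+1})$ in $L^2$. Gronwall's lemma then bounds $\norm\psi_{s+1}$ in terms of $M_0$, $M$ and $\eps$, as was needed in Step~2.
\end{remark}

\subsection*{Step 5: estimates for the acoustic components}
Introduce $U=(q,u)$, where
\[
q=-\eps Dp=g_1^{-1}(\cn v-\chi_1h),\qquad u=g_2^{-1}\nabla p.
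\]
The goal of Steps 5 and 6 is the following.

\begin{proposition}\label{acoustic}
One has
\[
\norm{(\nabla p,\cn v)}_{L^\infty_TH^{s-1}}+\nu\norm{(q,\cn v)}_{L^2_TH^s}\le C_0.
\]
\end{proposition}

We begin by deriving the equation for $U$. Since $U$, $h$, $D\phi$ and $\nabla v$ are $O_{s-1}$,
\[
g_2Du=-\eps^{-1}\nabla q+O_{s-1},\qquad
g_1Dq=D\cn v-\chi_1Dh+O_{s-1}.
\]
We apply Lemma~\ref{rules}, regarding $\cn(g_2^{-1}Bv)$ as an operator acting on $\nabla v$, and $\cn(k\nabla\theta)$ as an operator acting on $\nabla\theta$. As $\cn\cn\curl=0$ and $D\nabla\theta=\nabla D\theta+O_{s-1}$, we get
\begin{align*}
D\cn v&=-\eps^{-1}\cn u+\mu g_2^{-1}b_1\Delta\cn v+\mu O_{s-2}+O_{s-1},\\
Dh&=\kappa k\Delta D\theta+\kappa O_{s-2}+v\cdot\nabla Q+O_{s-1}.
\end{align*}
Now substitute
\[
\cn v=g_1q+\chi_1h,\qquad g_3D\theta=-g_1q+(\chi_3-\chi_1)h,
\]
and move the coefficients to the left of $\Delta$ by Lemma~\ref{rules}(i). The two terms in $\Delta q$ enter the equation for $q$ with the same sign. With
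\[
E=\diag(g_1,g_2I_d),\qquad S(q,u)=(\cn u,\nabla q),\qquad L=E^{-1}S,
\]
the result is
\begin{equation}\label{wave}
DU+\eps^{-1}LU=\nu^2(a\Delta q+r,0)+E^{-1}(f,0)+O_{s-1},
\end{equation}
where
\[
a=\frac\mu{\nu^2}\,\frac{b_1}{g_2}+\frac\kappa{\nu^2}\,\frac{\chi_1k}{g_3},\qquad
\norm r_{s-2}\le C_0\norm h_s+C,\qquad f=-\chi_1v\cdot\nabla Q.
\]
If $\nu=0$, we take $a=1$ and $r=0$. Otherwise $a$ is a convex combination of two fixed positive functions of $\phi$. In both cases $a\ge c_0$. Moreover, $\norm r_{L^2_TH^{s-2}}\le C_0$ by Proposition~\ref{slow} and \eqref{small}.

\begin{lemma}\label{linear}
Let $a$ and $r$ be as above. Let $U=(q,u)$ be any function in $C^0([0,T];H^{s-1})\cap L^2_TH^s$ which solves \eqref{wave} with $f$ replaced by $0$, and which satisfies
\[
U=O_{s-1},\qquad\norm{U(0)}_{s-1}\le C_0,\qquad\curl(g_2u)=0.
\]
Then $\norm U_{L^\infty_TH^{s-1}}+\nu\norm q_{L^2_TH^s}\le C_0$.
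\end{lemma}
\begin{proof}
Consider $W=(q',u')$ with $\curl(g_2u')=0$. Then $(\cn u',\nabla q')=ELW$ and $g_2\curl u'=-u'\wedge\nabla g_2$. By \eqref{prod} and \eqref{hodge},
\[
\norm W_{m}\le C_0(\norm{LW}_{m-1}+\norm W_{m-1})\qquad(1\le m\le s).
\]
Since $LW$ satisfies the same constraint as $W$, an induction gives
\begin{equation}\label{elliptic}
\norm W_m\le C_0\sum_{j\le m}\norm{L^jW}_0\qquad(0\le m\le s).
\end{equation}

For $0\le j\le s-1$, set $U_j=L^jU$ and $W_j=L^j(q,0)$. Both are $O_0$. By Lemma~\ref{rules}, $[D,L^j]$ has order $j$ and $[L^j,a\Delta]$ has order $j+1$. Therefore
\[
DU_j+\eps^{-1}LU_j=\nu^2L^j(a\Delta q+r,0)+O_0
\]
and
\[
L^j(a\Delta q+r,0)=a\Delta W_j+r_j,\qquad\norm{r_j}_{-1}\le C_0\norm r_{s-2}+C.
\]
The operator $L$ exchanges the scalar and the vector components. Hence $EL^j(\cdot,0)$ is orthogonal to $L^j(0,u)=U_j-W_j$. The identity \eqref{energy}, with $A=E$, thus gives
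\begin{align*}
\frac d{dt}\scal{EU_j}{U_j}&\le2\nu^2\scal{a\Delta W_j+r_j}{EW_j}+C\\
&\le-c_0\nu^2\norm{W_j}_1^2+\nu^2(C_0\norm r_{s-2}+C)\norm{W_j}_1+C\\
&\le-\tfrac12c_0\nu^2\norm{W_j}_1^2+C_0\norm r_{s-2}^2+C.
\end{align*}
It follows that $\norm{U_j}_{L^\infty_TL^2}+\nu\norm{W_j}_{L^2_TH^1}\le C_0$. To conclude, apply \eqref{elliptic} to $U$ with $m=s-1$, and to $(q,0)$ with $m=s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{acoustic} for $d\ge3$]
By \eqref{prod2} and \eqref{Linfty}, $f=O_{s-1}$. So Lemma~\ref{linear} applies to $U$. Since $\nabla p=g_2u$ and $\cn v=g_1q+\chi_1h$, the result follows from the bounds for $h$ in Proposition~\ref{slow}.
\end{proof}

\subsection*{Step 6: the source term in dimension one}
When $d=1$, \eqref{data} allows data such as $v_0=\eps^{-1/2}V(\eps x)$, for which $f$ has size $\eps^{-1/2}$. However, $f$ has compact support, and sound leaves this support at a speed of order $1/\eps$. We subtract the wave that $f$ would emit in a uniform medium.

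\begin{lemma}\label{corrector}
Let $d=1$. There is a function $U^\sharp=(q^\sharp,u^\sharp)$, with norm at most $C_0$ in $C^0([0,T];H^{s+1}\times H^s)$, such that
\[
EDU^\sharp+\eps^{-1}SU^\sharp=(f,0)+O_{s-1}.
\]
\end{lemma}
\begin{proof}
We have $\norm v_{L^\infty}^2\le\norm v_0\norm{\partial_xv}_0\le C/\eps$. By \eqref{prod2}, multiplication by $v$ has norm at most $C\eps^{-1/2}$ on $H^{s-1}$ and $H^s$. Also, $\norm{Dv}_{s-1}\le C/\eps$ by \eqref{Dpsi}. Writing $\partial_tf=Df-v\partial_xf$ and expanding $Df$, we obtain
\begin{equation}\label{fbounds}
\norm f_s\le C\eps^{-1/2},\qquad\norm{\partial_tf}_{s-1}\le C\eps^{-1},\qquad\norm{\eps f}_s\le C_0,
\end{equation}
the last bound by Proposition~\ref{slow}. At $t=0$ the first bound holds with $C_0$ in place of $C$.

Fix $\beta\in C_0^\infty(\xR)$ with integral $1$, and write
\[
f=\bar f(t)\beta(x)+\partial_xz,\qquad\bar f=\int_{\xR}f\,dx,\qquad z=\int_{-\infty}^x(f-\bar f\beta)\,dx'.
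\]
Both $f$ and $z$ are supported in a fixed interval, so $z$ also satisfies \eqref{fbounds}. In particular $\eps Dz=O_{s-1}$. Extend $\bar f$ to $t<0$ by $\max(1+t,0)\bar f(0)$. Then
\[
|\bar f|\le C\eps^{-1/2},\qquad|\bar f'|\le C\eps^{-1},\qquad
\sqrt\eps\,\norm{\bar f}_{L^2(-\infty,T)}\le C_0+C\sqrt T.
\]

Let $\bar g_i$ and $\bar E$ be the values of $g_i$ and $E$ at $\phi=0$, and let $c=(\bar g_1\bar g_2)^{-1/2}$. The functions
\[
y_\pm(t,x)=\frac\eps c\int_0^\infty\bar f\Bigl(t-\frac{\eps\xi}c\Bigr)\beta(x\pm\xi)\,d\xi
\]
solve $(\partial_t\mp c\eps^{-1}\partial_x)y_\pm=\bar f\beta$. Consequently
\[
Y=\Bigl(\frac{y_++y_-}{2\bar g_1},\ \frac c2(y_--y_+)\Bigr)
\quad\text{solves}\quad
\bar E\partial_tY+\eps^{-1}SY=(\bar f\beta,0).
\]
Each $y_\pm$ is a convolution with $\beta$, so Young's inequality gives
\[
\norm Y_{s+1}\lesssim\sqrt\eps\,\norm{\bar f}_{L^2(-\infty,T)}\le C_0,\qquad
\norm{\partial_tY}_{W^{s-1,\infty}}\lesssim\eps\norm{\bar f'}_{L^\infty}\le C.
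\]

Set $U^\sharp=Y+(0,\eps z)$. Then
\[
EDU^\sharp+\eps^{-1}SU^\sharp-(f,0)=(E-\bar E)\partial_tY+Ev\partial_xY+(0,\eps g_2Dz).
\]
The first term on the right is $O_{s-1}$ because $E-\bar E=O_s$, and the last one was estimated above. Up to the order of its components, $v\partial_xY$ is
\[
vSY=\eps\bar f\,(v\beta,0)-(\eps v)\bar E\partial_tY.
\]
This is $O_{s-1}$, since $\eps|\bar f|\norm{v\beta}_{s-1}\le C$ and $\eps v=O_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{acoustic} for $d=1$]
We have $a\Delta q^\sharp=O_{s-1}$, and the constraint on the curl is void. So Lemma~\ref{linear} applies to $U-U^\sharp$. Its conclusion then holds for $U$ as well, and we finish as before.
\end{proof}

\subsection*{Step 7: estimates for the vorticity}

\begin{proposition}\label{vort}
One has $\norm{\nabla v}_{L^\infty_TH^{s-1}}+\sqrt\mu\norm{\nabla v}_{L^2_TH^s}\le C_0$.
\end{proposition}
\begin{proof}
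For $d=1$ this is contained in Proposition~\ref{acoustic}. Let $d\ge3$. By \eqref{prod2} and \eqref{Linfty}, the multiplications by $p$ and $v$ act on $H^{s-1}$ and $H^s$ with norm at most $C$, and at most $C_0$ when $t=0$.

By (H2), $F(\cdot,0)$ is a diffeomorphism of $\xR$. Define $\Gamma>0$ by $\Gamma(F(\vartheta,0))=g_2(\vartheta,0)$, and set $\gamma=\Gamma(F(\phi))$. The identity for $F$ in (H2) says that $\cn v$ drops out of $D(F(\phi))$. Hence there are smooth functions $b_3,b_4$ of $\phi$ such that
\[
D\gamma=b_3h,\qquad\gamma/g_2=1+\eps p\,b_4.
\]
Multiplying the momentum equation by $\gamma/g_2$, we find
\[
D(\gamma v)+\eps^{-1}\nabla p=b_3hv-b_4p\nabla p+\mu\gamma g_2^{-1}Bv.
\]

Take the curl, which removes the singular term, and set $\omega=\curl(\gamma v)$. Since $\nabla(\gamma v)=O_{s-1}$, both $\omega$ and $[D,\curl](\gamma v)$ are $O_{s-1}$. So is $\curl(b_4p\nabla p)=p\nabla p\wedge\nabla b_4$. Moreover $\norm{b_3hv}_s\le C(1+R)$ by \eqref{Dpsi}. For the viscous term, Lemma~\ref{rules}(i) and \eqref{hodge} give
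\[
\curl(\gamma g_2^{-1}Bv)=g_2^{-1}b_2\Delta(\gamma\curl v)+O_{s-2}.
\]
Because $\sqrt\mu\norm\phi_{s+1}\le C$, we also have
\begin{equation}\label{curlv}
\sqrt\mu\,(\gamma\curl v-\omega)=-\sqrt\mu\,v\wedge\nabla\gamma=O_s.
\end{equation}
Let $|\alpha|\le s-1$. By these bounds and Lemma~\ref{rules}, $\omega_\alpha=\partial^\alpha\omega$ satisfies
\[
D\omega_\alpha=\mu g_2^{-1}b_2\Delta\omega_\alpha+\sqrt\mu\,O_{-1}+f_\alpha,\qquad\norm{f_\alpha}_0\le C(1+R).
\]
The identity \eqref{energy} and Young's inequality yield
\[
\frac d{dt}\norm{\omega_\alpha}_0^2+c_0\mu\norm{\omega_\alpha}_1^2\le C(1+R).
\]
Since $\norm{\omega(0)}_{s-1}\le C_0$, we obtain $\norm\omega_{L^\infty_TH^{s-1}}+\sqrt\mu\norm\omega_{L^2_TH^s}\le C_0$.

Now apply Lemma~\ref{divcurl} with the weight $\gamma/g_2(0,0)$, for which $K\le C_0$ by Proposition~\ref{slow}. Together with Proposition~\ref{acoustic}, it bounds $\nabla v$ in $L^\infty_TH^{s-1}$. The bound in $L^2_TH^s$ follows from \eqref{hodge}, \eqref{curlv}, \eqref{small} and Proposition~\ref{acoustic}.
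\end{proof}

\subsection*{Step 8: closing the estimates}
Propositions~\ref{slow}, \ref{acoustic} and \ref{vort} bound every term in $\Omega(T)$ by $C_0$, except $\nu\norm{\nabla p}_{L^2_TH^s}$. There, only the derivatives of top order remain to be estimated.

Let $|\alpha|=s$, and set $p_\alpha=\partial^\alpha p$ and $v_\alpha=\partial^\alpha v$. Both are $O_0$, and both belong to $C^0([0,T];H^1)\cap H^1(0,T;L^2)$. By Lemma~\ref{rules}, \eqref{hB} and \eqref{moser},
\[
\eps Dp_\alpha=-\partial^\alpha q+O_0,\qquad
\eps Dv_\alpha=-g_2^{-1}\nabla p_\alpha+f_\alpha,
\]
with $\norm{f_\alpha}_0\le C_0\norm{\mu\eps v}_{s+2}+C$. The cross term $I=\eps\scal{\cn v_\alpha}{p_\alpha}$ satisfies
\begin{align*}
\frac{dI}{dt}&=-\scal{\eps\partial_tv_\alpha}{\nabla p_\alpha}+\scal{\cn v_\alpha}{\eps\partial_tp_\alpha}\\
&=-\scal{\eps Dv_\alpha}{\nabla p_\alpha}+\scal{\cn v_\alpha}{\eps Dp_\alpha}
+\eps\scal{v_\alpha\cdot\nabla v-v_\alpha\cn v}{\nabla p_\alpha},
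\end{align*}
where we integrated the two transport terms by parts. The last term is at most $C\norm{\nabla p_\alpha}_0$ in absolute value. By Young's inequality,
\[
c_0\norm{\nabla p_\alpha}_0^2\le\frac{dI}{dt}+C_0\bigl(\norm{\mu\eps v}_{s+2}^2+\norm q_s^2+\norm{\cn v}_s^2\bigr)+C.
\]
Multiply by $\nu^2$ and integrate in time. Propositions~\ref{slow} and~\ref{acoustic} bound the resulting integrals, and also the boundary terms, since
\[
\nu^2|I|\lesssim\nu\norm{\eps v}_{s+1}\norm{\nabla p}_{s-1}\le C_0.
\]
Hence $\nu\norm{\nabla p}_{L^2_TH^s}\le C_0$. We have shown that $\Omega(T)\le C_0$, with $C_0$ independent of $M$. Proposition~\ref{apriori} is proved, and with it Theorem~\ref{main}.\qed

\end{document}
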